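\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=2.8cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemm}[equation]{Lemma}
\newtheorem{coro}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[equation]{Remark}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\PP}{\mathbf{P}^1}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\Tors}{\mathscr{T}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\VV}{\mathbf{V}}
\newcommand{\bPi}{\boldsymbol{\Pi}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ga}{\mathfrak{a}}
\newcommand{\rb}{\overline{\rho}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
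\newcommand{\Ban}{\mathrm{Ban}}
\newcommand{\Fil}{\mathrm{Fil}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\mat}[4]{\big(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\big)}

\begin{document}
\title{Supercuspidal Kisin rings and $p$-adic lemniscates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, for every prime $p$, of the theorem of Colmez, Dospinescu and
Nizio\l{} which obtains Kisin's rings and their universal representations from the
$\B$-adic completion of a locally algebraic supercuspidal representation of $\GL_2(\Q_p)$.
The parameter space turns out to be defined in $\PP$ by one inequality $|h|<1$, with $h$ a
rational function. We also show by an example that the principality of these rings
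requires a mild hypothesis on the coefficient field.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Colmez, Dospinescu and Nizio\l{} \cite{CDN} recover the generic fibre of a supercuspidal
Kisin ring for $\G=\mathrm{Gal}(\overline{\Q}_p/\Q_p)$, and the family of representations
that it carries, by completing a representation of $G=\GL_2(\Q_p)$. The purpose of this
note is to prove their theorem by a shorter route.

Here is the setting. Fix a finite extension $L$ of $\Q_p$, integers $a<b$, and an
absolutely irreducible $(\varphi,N,\G)$-module $M$ of rank $2$ with coefficients in $L$.
A two-dimensional representation of $\G$ is \emph{of type $(M,a,b)$} if it is potentially
semistable, with Hodge--Tate weights $a,b$ and with $D_{\rm pst}\cong M$. Let
$\mathrm{LL}(M)$ be the supercuspidal representation of $G$ attached to $M$, put
\[
\pi=\mathrm{LL}(M)\otimes\Sym^{b-a-1}\otimes{\det}^a,
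\]
and assume that the central character $\delta$ of $\pi$ is unitary. Let
$\rb:\G\to\GL_2(k_L)$ be semisimple, with determinant the reduction of $\delta\eps$, and
let $\B$ be the corresponding block. Choose a lattice $\Lambda\subset\pi$ which is a
finitely generated $\OO_L[G]$-module.\footnote{These are the lattices used in
\cite[\S\S3, 5]{CDN}. Any two are commensurable, so $R$ and $\rho$ do not depend on the
choice.} Its completion $\Lambda_\B$ is the projective limit of its smooth quotients of
finite length with constituents in $\B$. With $\VV$ denoting Colmez's covariant functor,
the objects of interest are
\[
R=L\otimes\End^{\rm cont}_{\OO_L[G]}(\Lambda_\B)
\qquad\text{and}\qquad
\rho=L\otimes\VV(\Lambda_\B).
\]

\begin{theo}\label{main}
{\rm (i)} $R$ is commutative and is a finite product of Dedekind domains. It is the ring
of bounded analytic functions on an analytic open subset $U$ of $\PP_L$. If $R\neq0$, then
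$U=\{|h|<1\}$ for a nonconstant rational function $h$ defined over $L$.

{\rm (ii)} $\rho$ is projective of rank $2$ over $R$. For every finite extension $L'$ of
$L$, specialization of $\rho$ is a bijection from $(\Spec R)(L')$ onto the set of
isomorphism classes of $L'$-representations of type $(M,a,b)$ with semisimplified
reduction $\rb$.

{\rm (iii)} $R$ is a finite product of principal ideal domains and $\rho$ is free, except
possibly when one connected component of $U$ contains all of $\PP(L)$. For given
$(M,a,b)$, this exception concerns at most one $\rb$, and it concerns none once $L$ is
large enough.
\end{theo}

For $L$ large enough this is \cite[th.~0.1]{CDN}, with the equation of $U$ added. In
\cite{CDN}, principality and freeness are asserted with no exception. That assertion is
too strong: in \S\ref{example} we give an example in which $R$ has a nonprincipal maximal
ideal. We leave one point undecided, namely whether $\rho$ can fail to be free in the
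exceptional case, before $L$ is enlarged.

Once the results recalled in \S\ref{recall} are granted, it is formal that $\rho$ is
locally free with the expected fibres (\S\ref{module}). The rest of the proof consists of
three arguments.

$\bullet$ A lowest weight vector of $\pi$ gives a section with a pole of the relevant
$(\varphi,\Gamma)$-module, and this pole produces a de Rham period. Consequently the
tangent spaces of $R$ have dimension at most $1$ (\S\ref{pole}).

$\bullet$ The representation attached to a Hodge filtration varies continuously with the
filtration. So $\Spec R$ has no isolated point, and $R$ is regular (\S\ref{vary}).

$\bullet$ The period map is injective, so a certain power series has at most one zero.
Its first two coefficients give $h$ (\S\ref{lemniscate}).

\begin{rema}
(i) The proof in \cite{CDN} computes the completions of compact inductions modulo $p$ and
proves that completion is exact. It then constructs the de Rham deformations of every
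order, classifies their subobjects, and extends to every order both directions of the main
theorem of \cite{Do15}. It ends with the classification of open subsets of $\PP$, which
is where an extension of $L$ is needed. None of these steps occurs in our proof. We have
kept from \cite{CDN} the idea of the finiteness argument (Lemma \ref{finite}) and the use
of \cite{BC} for the period map. We do not treat the application to the Breuil--M\'ezard
conjecture.

(ii) The rings themselves are Kisin's \cite{Ki08}, and the completion goes back to
\cite{Ki09}; his results are not used here. Playing a first-order bound against a lower
bound on the dimension is the method of Pa\v{s}k\=unas \cite{Pa15}, who gets the lower
bound from a Cohen--Macaulay property. We get it from a perturbation argument in the spirit
of \cite[\S5.1]{Co08}, a method also pointed out in \cite[\S4.2]{CDN}.

(iii) Proposition \ref{deRham} is one implication of Dospinescu's \cite[th.~1.2]{Do15},
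which is stated for $p\geq5$. We prove it for all $p$. The Casimir relation in the proof is
his \cite{Do12}, and taking polar parts is the idea behind Colmez's Kirillov model
\cite[ch.~VI]{Co10}. The shortcut is that a pole must exist because $\pi$ has no uniform
radius of analyticity. This replaces the explicit reciprocity law.

(iv) Rozensztajn \cite{Roz} showed that loci of constant reduction are finite unions of
discs with holes, identified Kisin's rings with rings of bounded functions, and studied the
fields of definition of the discs. Proposition \ref{cover} is a direct proof of a result of
this kind. We have not seen that argument, or the example of \S\ref{example}, elsewhere.
\end{rema}

\subsection*{Notation}
Throughout:

$\bullet$ $\varpi$ is a uniformizer of $\OO_L$, and $k_L$ is the residue field.

$\bullet$ $\eps$ is the cyclotomic character, of Hodge--Tate weight $1$. Unitary characters
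of $\Q_p^*$ are viewed as characters of $\G$.

$\bullet$ $w=\mat0110\in G$, while $u^+=\mat0100$, $u^-=\mat0010$ and $\nabla=\mat1000$ are
elements of $\mathfrak g=\mathfrak{gl}_2$.

$\bullet$ $A^+$ is the universal deformation ring of the pseudo-character of $\rb$ with
determinant $\delta\eps$, and $A=A^+[1/p]$. The ring $A^+$ is complete, local and
noetherian. It is topologically generated by the values of the universal trace
$\Theta:\G\to A^+$.

\section{Background on $\GL_2(\Q_p)$ and on $p$-adic Hodge theory}\label{recall}

The results of this section hold for all $p$, and all predate \cite{CDN}.

\subsection{Torsion representations}
Let $\Tors$ be the category of smooth $\OO_L[G]$-modules of finite length, with central
character $\delta$ and constituents in $\B$. Its objects are admissible. The functor $\VV$
of \cite[ch.~IV]{Co10} is exact and takes them to finite $\OO_L[\G]$-modules. If
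$\VV(\tau)=0$, then $\tau$ is finite and $\SL_2(\Q_p)$ acts trivially on it. One extends
$\VV$ by passing to projective limits and inverting $p$.

\begin{theo}[{\cite{Pa13}, \cite[th.~1.2, 1.3]{PT}}]\label{centre}
Suppose that $\rb$ is absolutely irreducible or a sum of two characters. Then $A^+$ acts
functorially on the objects $\tau$ of $\Tors$, and $\Theta(g)$ acts on $\VV(\tau)$ as
$g+\delta\eps(g)g^{-1}$. Let $J$ be an injective envelope of the sum of the irreducibles of
$\B$, in the category of unions of objects of $\Tors$. Then $\End_G(J)$ is a finitely
generated $A^+$-module.
\end{theo}

\subsection{Banach representations}
Let $\Ban$ be the category of admissible unitary $L$-Banach representations of $G$ of
finite length with central character $\delta$. Their reductions have finite length
\cite{CDP}.

\begin{theo}[{\cite[ch.~VI]{Co10}, \cite{Em}, \cite[\S1]{CDP}}]\label{points}
The functor $\VV$ induces a bijection from the absolutely irreducible objects of $\Ban$
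containing $\pi$ onto the $L$-representations of type $(M,a,b)$.\footnote{The references
deal with non-ordinary objects. An ordinary one has no supercuspidal locally algebraic
vectors.} Write $V\mapsto\bPi(V)$ for its inverse. Then $\det V=\delta\eps$ and
$\Hom_G(\pi,\bPi(V))=L$. The reduction of $\bPi(V)$ lies in $\Tors$ if and only if $V$ has
reduction $\rb$.
\end{theo}

For such a $V$, let $\Ban_V$ consist of the objects of $\Ban$ whose constituents are all
isomorphic to $\bPi(V)$. Let $V^{\rm un}$, over the ring $R_V$, be the universal
deformation of $V$ to artinian $L$-algebras with determinant $\delta\eps$. As $V$ is
absolutely irreducible, every artinian quotient of $R_V$ is generated by traces.

\begin{theo}[{\cite{Pa13}, \cite[cor.~6.16]{PT}}]\label{equiv}
The category $\Ban_V$ is a direct factor of $\Ban$. The functor $\VV$ is fully faithful on
it, and its image consists of the representations $V^{\rm un}\otimes_{R_V}N$, with $N$ an
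$R_V$-module of finite length.
\end{theo}

\subsection{Locally analytic vectors}\label{analytic}
For a representation $W$ of $\G$, let $\Delta=D_{\rm rig}(W)$ be its
$(\varphi,\Gamma)$-module over the Robba ring in the variable $T$, and put $t=\log(1+T)$.
The functor $D_{\rm rig}$ is fully faithful. For $m$ large, $\Delta$ has a model $\Delta_m$
on the annulus $0<v_p(T)\leq v_p(\zeta_{p^m}-1)$. Each $\Delta_m$ is a Fr\'echet space, and
$\Delta=\varinjlim\Delta_m$. The zeros of $t$ on this annulus are the points
$\zeta_{p^n}-1$ with $n\geq m$, and they are simple.

The completion of $\Delta_m$ at $\zeta_{p^n}-1$ is Fontaine's module $D^+_{{\rm dif},n}(W)$.
The infinitesimal action $\nabla$ of $\Gamma$ induces Sen's operator on it modulo $t$. The
elements of $t^iD^+_{{\rm dif},n}(W)$ killed by $\nabla$ lie in
$\Q_p(\mu_{p^\infty})\otimes\Fil^iD_\dR(W)$. See \cite[\S2]{Do15} for these standard facts.

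\begin{theo}[{\cite[ch.~III, VI]{CD}; see also \cite[\S2.2]{Do15}}]\label{sheaf}
Let $\Pi\in\Ban_V$ and $\Delta=D_{\rm rig}(\VV(\Pi))$. There is a $G$-equivariant sheaf on
$\PP(\Q_p)$, with central character $\delta$, whose sections on $\Z_p$ are $\Delta$. The
matrices $\mat1101$, $\mat p001$ and $\mat{\Z_p^*}001$ act on $\Delta$ as $1+T$, $\varphi$
and $\Gamma$. Let $\Res$ denote restriction to $\Z_p$. The space $\Delta\boxtimes\PP$ of
global sections is a closed subspace of $\Delta^2$ through $z\mapsto(\Res z,\Res wz)$. The
action of $G$ on it can be differentiated, and there is an exact sequence of topological
$G$- and $\mathfrak g$-modules
\[
0\to\mathscr K\to\Delta\boxtimes\PP\to\Pi^\an\to0
\]
in which $\mathscr K$ is a Fr\'echet space. All of this is functorial in $\Pi$.
\end{theo}

Since $\Z_p$ is stable under an open subgroup of $G$, the action of $\mathfrak g$ commutes
with $\Res$. On $\Delta$, the element $u^+$ is multiplication by $t$, and the two meanings
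of $\nabla$ agree.

We shall also use Grothendieck's factorization theorem \cite[cor.~8.9]{Sch}. If a Hausdorff
locally convex space is a countable union of continuously embedded Fr\'echet spaces, then
any continuous linear map to it from a Fr\'echet space takes its values in one of them.

\subsection{Representations of type $(M,a,b)$}
Since $M$ is irreducible, its monodromy vanishes. We view it as a
$(\varphi,\mathrm{Gal}(F/\Q_p))$-module for a finite Galois extension $F$, and $D_{\rm pst}$
as $D_{\rm cris}$ over $F$. Let $M_\dR$ be the associated $L$-vector space of dimension $2$,
and identify $\PP$ with its space of lines. A line $\LL$ defines a filtration with jumps at
$-b$ and $-a$ and with $\Fil^{-a}=\LL$. This filtration is weakly admissible, because
$\delta$ is unitary and $M$ has no proper subobject. The automorphisms of $M$ are scalars.
So, by \cite{CF}, the resulting map $\LL\mapsto V_\LL$ is a bijection from $\PP(L')$ onto
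the $L'$-representations of type $(M,a,b)$.

\begin{theo}[{\cite[th.~B, C]{BC}, \cite[\S1.1]{Bel}}]\label{families}
Let $\mathscr V$ be a vector bundle with a continuous linear action of $\G$ on a reduced
affinoid space. Suppose that all its fibres are of type $(M,a,b)$. Then
$D_{\rm pst}(\mathscr V)$, $D_\dR(\mathscr V)$ and $\Fil^{-a}D_\dR(\mathscr V)$ are locally
free and commute with specialization. The second is obtained from the first as for a single
representation.
\end{theo}

\section{The module $\rho$}\label{module}

Put $\rho^+=\VV(\Lambda_\B)$. Let $L'/L$ be finite. Extension and restriction of scalars
preserve the categories $\Tors$, so the quotients $\OO_{L'}\otimes\tau$ are cofinal among
those which define the completion of $\OO_{L'}\otimes\Lambda$. Hence $\Lambda_\B$, $\rho^+$
and $R$ commute with extension of scalars, as does $A^+$. The operators
$g+\delta\eps(g)g^{-1}$ on $\rho^+$ are defined over $\OO_L$, so $A^+$ acts on $\rho^+$ even
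when $\rb$ does not satisfy the hypothesis of Theorem \ref{centre}. The conclusions about
$\rho$ and $R$ in \S\S\ref{module}--\ref{regular} can be checked after a finite extension of
$L$, and in these two sections we enlarge $L$ freely.

\subsection{Finiteness}

\begin{lemm}\label{finite}
For each open ideal $\ga$ of $A^+$, there is a largest quotient $\Lambda_\ga$ of $\Lambda$
which lies in $\Tors$ and is killed by $\ga$. One has $\VV(\Lambda_\ga)=\rho^+/\ga\rho^+$,
and $\rho^+$ is a finitely generated $A^+$-module.
\end{lemm}

\begin{proof}
The functor $\Hom_G(-,J)$ is exact and kills no irreducible of $\B$. It takes $J[\ga]$ to
the finite module $\End_G(J)/\ga$. So $J[\ga]$ has finite length and is admissible. As
$\Lambda$ is finitely generated, the set $H=\Hom_G(\Lambda,J[\ga])$ is finite. Every object
of $\Tors$ killed by $\ga$ embeds in a power of $J[\ga]$, so we can take for $\Lambda_\ga$
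the image of $\Lambda$ in $J[\ga]^H$.

For every large enough quotient $\tau\in\Tors$ of $\Lambda$, we have
$\tau/\ga\tau=\Lambda_\ga$. Applying $\VV$ and passing to the limit gives the formula. The
last assertion follows from Nakayama's lemma for the compact module $\rho^+$.
\end{proof}

Let $I\subset A$ be an ideal of finite codimension, with preimage $I^+$ in $A^+$. Put
$Y=\varprojlim_n\Lambda_{(I^+,\varpi^n)}$ and $\Pi_I=L\otimes Y$. Then $Y$ is
$\varpi$-adically complete and $Y/\varpi^n=\Lambda_{(I^+,\varpi^n)}$. As $Y/\varpi$ has
finite length, the torsion of $Y$ is bounded. Therefore
\begin{equation}\label{PiI}
\Pi_I\in\Ban,\qquad \pi\to\Pi_I\text{ has dense image},\qquad \VV(\Pi_I)=\rho/I\rho.
\end{equation}

\begin{lemm}\label{faithful}
Let $f$ be a continuous $G$-morphism from $\Lambda_\B$ to a projective limit of objects of
$\Tors$. If $\VV(f)=0$, then a power of $p$ kills $f$.
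\end{lemm}

\begin{proof}
The image of $f$ in each term of the limit is killed by $\VV$. So $f|_\Lambda$ factors
through the $\SL_2(\Q_p)$-coinvariants of $\Lambda$. These are finitely generated over
$\OO_L[G]$, and they are torsion because the coinvariants of $\pi$ vanish. So a power of $p$
kills $f|_\Lambda$, and $\Lambda$ is dense in $\Lambda_\B$.
\end{proof}

\subsection{Fibres and endomorphisms}
Let $\overline A$ be the quotient of $A$ which acts faithfully on $\rho$.

\begin{prop}\label{fibres}
{\rm (i)} A homomorphism $x:A\to L'$ factors through $\overline A$ if and only if
$x\circ\Theta$ is the trace of an $L'$-representation $V$ of type $(M,a,b)$. In that case
$L'\otimes_A\rho\cong V$.

{\rm (ii)} $\rho$ is projective of rank $2$ over $\overline A$, with trace $\Theta$ and
determinant $\delta\eps$.

{\rm (iii)} $\VV$ identifies $R$ with $\overline A$.
\end{prop}

\begin{proof}
We may assume $L'=L$. Let $\mm_x=\ker x$. Suppose that $x\circ\Theta=\Tr V$, with $V$ of
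type $(M,a,b)$. After scaling, the embedding $\pi\to\bPi(V)$ sends $\Lambda$ into the unit
ball, and so extends to $\Lambda_\B$. By Lemma \ref{faithful} it induces a nonzero map
$\rho\to V$. Since $\Theta(g)$ acts on $V$ as $\Tr V(g)$, we get $\rho/\mm_x\rho\neq0$.
Thus $x$ factors through $\overline A$.

Conversely, suppose that $x$ factors through $\overline A$, and let $I$ be an
$\mm_x$-primary ideal. Then $\Pi_I\neq0$ by \eqref{PiI}, and we may assume that its
constituents are absolutely irreducible. Each irreducible quotient of $\Pi_I$ contains
$\pi$, so it is $\bPi(V)$ for some $V$ of type $(M,a,b)$. This $V$ is a quotient of
$\rho/I\rho$. So its trace is $x\circ\Theta$, which determines it. By Theorem \ref{equiv},
we conclude that $\Pi_I\in\Ban_V$ and $\rho/I\rho=V^{\rm un}\otimes N$, where
\[
\Hom_{R_V}(N,L)\subset\Hom_G(\Pi_I,\bPi(V))\subset\Hom_G(\pi,\bPi(V))=L.
\]
Hence $N$ is cyclic, that is, a quotient ring of $R_V$. As $N$ is generated by traces, $A$
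acts on $\rho/I\rho$ through a surjection onto $N$. So $\rho/I\rho$ is free of rank $2$
over the quotient of $A$ which acts faithfully on it, with trace $\Theta$ and determinant
$\delta\eps$. Taking $I=\mm_x$ proves (i).

Lift a basis of $\rho/\mm_x\rho$ to two generators of the localization $\rho_{\mm_x}$. The
coefficients of any relation between them kill $\rho/\mm_x^n\rho$ for all $n$. By Krull's
theorem they kill $\rho_{\mm_x}$. This proves (ii).

The fibres of $\rho$ are absolutely irreducible. By Burnside's theorem and Nakayama's
lemma, $\overline A[\G]$ surjects onto $\End_{\overline A}(\rho)$, and so
$\End_{\overline A[\G]}(\rho)=\overline A$. The elements of $R$ commute with $A$, so $\VV$
maps $R$ to $\overline A$. This map is injective by Lemma \ref{faithful}. It is surjective
because $A^+$ acts on $\Lambda_\B$.
\end{proof}

\section{Regularity of $R$}\label{regular}

\subsection{Poles of locally algebraic vectors}\label{pole}

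\begin{prop}\label{deRham}
Let $V$ be of type $(M,a,b)$, and let $\Pi\in\Ban$ be an extension of $\bPi(V)$ by itself.
If there is a morphism $\pi\to\Pi$ with dense image, then $W=\VV(\Pi)$ is de Rham.
\end{prop}

\begin{proof}
Put $\Delta=D_{\rm rig}(W)$ and $\Delta'=D_{\rm rig}(V)$. Write $f$ for the projection
$\Pi\to\bPi(V)$ and for all the maps that it induces. By density, $f$ is injective on $\pi$.

\emph{The Casimir relation.} Let $C=u^+u^-+(\nabla-a)(\nabla-b)$. On modules with central
character $\delta$, this is half the Casimir operator plus a constant. It kills
$\Sym^{b-a-1}\otimes\det^a$, and hence $\pi$. Since $C$ commutes with $G$, it acts on
$\Delta$ by a continuous map commuting with $T$, $\varphi$ and $\Gamma$, that is, by an
endomorphism of the $(\varphi,\Gamma)$-module. By full faithfulness, this comes from an
endomorphism $\nu$ of $\Pi$. Both $C$ and $\nu$ commute with $\Res$ and $w$, so they agree
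on $\Delta\boxtimes\PP$ and on $\Pi^\an$. Thus $\nu$ kills the dense subspace $\pi$, and
$\nu=0$. We obtain
\begin{equation}\label{casimir}
(\nabla-a)(\nabla-b)=-t\,u^-\qquad\text{on }\Delta.
\end{equation}

\emph{Existence of a pole.} By the factorization theorem,
$\Res\mathscr K\subset\Delta_m$ for $m$ large. Fix such an $m$. For $v\in\pi$, let
$\tilde v\in\Delta\boxtimes\PP$ be a lift. Then $v\mapsto f(\Res\tilde v)$ is a well-defined
linear map
\[
\kappa:\pi\to\Delta'/\Delta'_m,\qquad\text{with}\quad\kappa(u^+v)=t\,\kappa(v).
\]
We claim that $\kappa\neq0$. Otherwise, applying $\kappa$ to $v$ and to $wv$ shows that
$f(\pi)$ lies in the image of the Fr\'echet space
$(\Delta'\boxtimes\PP)\cap(\Delta'_m)^2$. By the factorization theorem, all the vectors of
this image are analytic on a single congruence subgroup $K'$. A locally algebraic vector
which is analytic on $K'$ is algebraic on $K'$. So $\pi$ would be equal to the
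finite-dimensional space $\mathrm{LL}(M)^{K'}\otimes\Sym^{b-a-1}\otimes\det^a$, which is
absurd.

The kernel of $u^-$ generates $\pi$ under $u^+$. So we can choose $v$ with $u^-v=0$ and
$\kappa(v)\neq0$. Then $(\nabla-a)v=0$ and $(u^+)^{b-a}v=0$. Putting $y=\Res\tilde v$, we get
\[
t^{b-a}y,\quad(\nabla-a)y,\quad u^-y\ \in\ \Delta_m .
\]
In particular $f(y)$ lies in $t^{a-b}\Delta'_m$ but not in $\Delta'_m$. So it has a pole at
$\zeta_{p^n}-1$ for some $n\geq m$. Write $D^+$ for $D^+_{{\rm dif},n}$. By
\eqref{casimir}, the expansion of $y$ in $D^+(W)[1/t]$ satisfies
\begin{equation}\label{polar}
(\nabla-a)y\in D^+(W),\qquad(\nabla-a)(\nabla-b)y\in tD^+(W),\qquad f(y)\notin D^+(V).
\end{equation}

\emph{Two periods.} The eigenvalues of $\nabla$ on $t^jD^+(W)/t^{j+1}D^+(W)$ are $a+j$ and
$b+j$, so $\nabla-a$ is bijective on $tD^+(W)$. Consequently, for any $y'\in D^+(W)[1/t]$
with $(\nabla-a)(\nabla-b)y'\in tD^+(W)$, there is an $e\in D^+(W)[1/t]$ such that
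\[
\nabla e=0\qquad\text{and}\qquad t^ae\equiv(\nabla-b)y'\pmod{tD^+(W)}.
\]
We apply this twice. Let $H$ be the image of $D_\dR(W)$ in $D_\dR(V)$.

By \eqref{casimir}, Sen's operator on $W$ is killed by $(X-a)(X-b)$, so any $y'\in D^+(W)$
is allowed. As $a$ is a weight of $V$, we can choose $y'$ with
$(\nabla-b)f(y')\notin tD^+(V)$. Then $e\in t^{-a}D^+(W)$ and $f(e)\neq0$. Hence $H$
contains the line $\Fil^{-a}D_\dR(V)$.

By \eqref{polar}, $y'=y$ is also allowed. It gives $t^ae\equiv(a-b)y$ modulo $D^+(W)$, so
$f(e)\notin t^{-a}D^+(V)$. Hence $H$ is not contained in that line.

Therefore $H=D_\dR(V)$, and $D_\dR(W)$ has dimension $4$.
\end{proof}

\subsection{Variation of the filtration}\label{vary}

\begin{lemm}\label{isolated}
$\Spec R$ has no isolated point.
\end{lemm}

\begin{proof}
Let $x$ be a closed point, which we may assume rational, and let $V_0$ be its fibre. Choose
a basis $e_1,e_2$ of $M_\dR$ in which $V_0$ is attached to the line $Le_1$. For
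$\lambda\in L$, let $V_\lambda$ be attached to $L(e_1+\lambda e_2)$.

Let $\mathbb X$ be the space of elements of
$(\mathbf B_{\rm cris}\otimes M)^{\varphi=1}=\mathbf B_{\rm cris}^{\varphi=1}\otimes V_0$
which lie in $t^a\mathbf B^+_\dR\otimes M_\dR$. It is a closed subspace of the Banach space
$(\mathbf B_{\rm cris}^{\varphi=1}\cap t^{a-b}\mathbf B_\dR^+)\otimes V_0$, and $\G$ acts on
it continuously. The coordinates along $e_1$ and $e_2$ give continuous maps
\[
u_1,u_2:\mathbb X\to(t^a\mathbf B_\dR^+/t^b\mathbf B^+_\dR)\otimes L,
\]
and by definition $V_\lambda=\ker(u_2-\lambda u_1)$. The map $u_2$ is onto, because
$\mathbf B_\dR=\mathbf B_{\rm cris}^{\varphi=1}+\mathbf B_\dR^+$. Its kernel has finite
dimension, so it has a continuous linear section $j$. Then
\[
u_2-\lambda u_1=u_2\circ\gamma_\lambda,\qquad\text{where }\gamma_\lambda=1-\lambda ju_1 .
\]
For small $\lambda$, the operator $\gamma_\lambda$ is invertible and carries $V_\lambda$
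onto $V_0$. Also $\gamma_\lambda g\gamma_\lambda^{-1}\to g$ as $\lambda\to0$, uniformly in
$g\in\G$. So $\Tr V_\lambda\to\Tr V_0$ uniformly.

For small $\lambda\neq0$, the representation $V_\lambda$ therefore has reduction $\rb$. By
Proposition \ref{fibres} it defines a point $x_\lambda\neq x$ of $\Spec R$. Since $A^+$ is
topologically generated by traces, $r(x_\lambda)\to r(x)$ for all $r\in R$. So no idempotent
separates $x$ from the other points.
\end{proof}

\begin{coro}\label{dedekind}
$R$ is a finite product of Dedekind domains, none of which is a field.
\end{coro}

\begin{proof}
Let $x$ be a rational point with fibre $V$. A tangent vector $R\to L[\xi]/\xi^2$ at $x$
gives, by specializing $\rho$, a class in $H^1(\G,\mathrm{ad}^0V)$. This linear map is
injective, since a tangent vector is determined by its values on traces. If the vector is
nonzero and $I$ is its kernel in $A$, then $\Pi_I\in\Ban_V$ has length $2$. By \eqref{PiI}
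and Proposition \ref{deRham}, the class lies in $H^1_g$. By \cite[\S3.8]{BK},
\[
\dim H^1_g(\G,\mathrm{ad}^0V)
=\dim\frac{D_\dR(\mathrm{ad}^0V)}{\Fil^0}+\dim(\mathrm{ad}^0V)^\G
+\dim D_{\rm cris}(\mathrm{ad}^0V(1))^{\varphi=1}=1+0+0 .
\]
The last term vanishes because $M$ is irreducible and is not isomorphic to its Tate twist.
So the local ring of $R$ at $x$ has embedding dimension at most $1$. Its dimension is at
least $1$ by Lemma \ref{isolated}. It is therefore a discrete valuation ring.
\end{proof}

\section{$R$ as a ring of bounded functions}

From now on $L$ is fixed.

\subsection{Covers of the disc which inject into $\PP$}\label{lemniscate}
Let $\mathbf D$ be the open unit disc over $L$, with coordinate $s$. Its ring of bounded
functions is the principal ideal domain $S=\OO_L[[s]][1/p]$. In the next proposition, $R$
is any regular $S$-algebra which is free of finite rank $d\geq1$. It defines a smooth curve
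$X$ and a finite map $s:X\to\mathbf D$, with $\OO(X)=R\otimes_S\OO(\mathbf D)$. The points
of $X$ are the maximal ideals of $R$, and the completed local rings are the same.

\begin{prop}\label{cover}
Let $z:X\to\PP_L$ be an analytic map which is injective on $\overline L$-points.

{\rm (i)} There is a rational function $h$ of degree $d$ over $L$ such that $z$ is an
isomorphism onto $U=\{|h|<1\}$ and $|h\circ z|=|s|$.

{\rm (ii)} $R$ is the ring of bounded analytic functions on $U$.

{\rm (iii)} If a connected component of $U$ omits a point of $\PP(L)$, then the
corresponding factor of $R$ is principal.
\end{prop}

\begin{proof}
(i) The map $z$ is \'etale, since in characteristic $0$ it would not be injective near a
ramification point. For $c=(c_0,c_1)\neq0$, consider the section $c_1Z_0-c_0Z_1$ of
$\OO(1)$, which vanishes at $[c]\in\PP$. Multiplication by it is a map
$s_*\OO_X\to s_*z^*\OO(1)$ between vector bundles of rank $d$ on $\mathbf D$. Line bundles
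on $\mathbf D$ are trivial \cite{La}, so the determinant of this map is a power series
\[
F(c,s)=\sum_{n\geq0}F_n(c)s^n,
\]
where the $F_n$ are binary forms of degree $d$ over $L$. The cokernel is the direct image
of the fibre $z^{-1}([c])$. So $F(c,\cdot)$ has exactly one zero in $\mathbf D$, the simple
zero $s(x)$, if $[c]=z(x)$. It has no zero if $[c]$ is not in the image of $z$.

The Newton polygon of $F(c,\cdot)$ now shows that
\[
|F_n(c)|\leq\max(|F_0(c)|,|F_1(c)|)\quad\text{for all }n.
\]
It also shows that there is a zero exactly when $|F_0(c)|<|F_1(c)|$, and that this zero has
absolute value $|F_0(c)/F_1(c)|$. In particular $F_0$ and $F_1$ have no common root. So
$h=F_0/F_1$ has degree $d$, the image of $z$ is $U=\{|h|<1\}$, and $|h\circ z|=|s|$.

On $U$ the functions $f_n=F_n/F_1$ are bounded by $1$. Inverting the power series in the
equation $h+s+\sum_{n\geq2}f_ns^n=0$ gives $s=\sum_{n\geq1}g_nh^n$, with
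$g_n\in\Z[f_2,\dots,f_n]$. This series defines an analytic map $U\to\mathbf D$ whose
composite with $z$ is $s$. As $s$ is finite, so is $z:X\to U$. A finite \'etale map which
is bijective on $\overline L$-points is an isomorphism.

(ii) The elements of $R$ are integral over $S$, hence bounded. Conversely, let $f\in\OO(X)$
be bounded, and let $(r_i)$ be a basis of $R$ over $S$, with discriminant $q\neq0$. The
traces of the $fr_i$ are bounded, so they lie in $S$, and $qf\in R$. The Gauss norms on
$\OO(\mathbf D)$ are multiplicative, so a function whose product with $q$ is bounded is
itself bounded. Hence the coordinates of $f$ lie in $S$.

(iii) Let $U_0$ be the component and $R_0$ the corresponding factor of $R$. The omitted
point lies either in another component or in $\{|h|\geq1\}$. In both cases a disc around it
misses $U_0$. So a coordinate $Z$ on $\PP_L$ with its pole at that point is bounded on
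$U_0$, and lies in $R_0$. Let $x$ be a point of $U_0$, and let $P$ be the minimal polynomial
of $Z(x)$ over $L$. Then $P(Z)$ has a simple zero at $x$ and no other zero. It therefore
generates the maximal ideal of $x$ in the Dedekind domain $R_0$.
\end{proof}

\subsection{The period map}\label{period}

\begin{proof}[Proof of Theorem \ref{main}]
The homomorphisms $A\to L'$ correspond to the pseudo-characters over $L'$ with determinant
$\delta\eps$ which lift that of $\rb$. An absolutely irreducible representation is
determined by its trace. So (ii) follows from Proposition \ref{fibres}. The first sentence
of (i) is Corollary \ref{dedekind}. If $R=0$, we take $U$ empty, so assume $R\neq0$.

The image $R^+$ of $A^+$ in $R$ is complete, local and flat over $\OO_L$, and it has
dimension $2$. Choose $s$ such that $(\varpi,s)$ is an ideal of definition of $R^+$. Then
$R^+$ is finite over $\OO_L[[s]]$. No factor of $R$ is a field, so $R$ is torsion-free,
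hence free, over $S$. Let $X$ be the curve of \S\ref{lemniscate}. The module $\rho$ defines
a family of representations of type $(M,a,b)$ on $X$, and Theorem \ref{families} applies on
each affinoid.

The morphisms $M\to D_{\rm pst}(\rho)$ form the kernel $\mathscr N$ of a map of vector
bundles. On each fibre this map has a one-dimensional kernel, by Schur's lemma. As $X$ is
reduced, $\mathscr N$ is a line bundle, and $\mathscr N\otimes_LM\to D_{\rm pst}(\rho)$ is
an isomorphism. So $\Fil^{-a}$ is a line subbundle of $\mathscr N\otimes_LM_\dR$. It defines
an analytic map $z:X\to\PP$ such that the fibre of $\rho$ at $x$ is $V_{z(x)}$. By (ii), the
map $z$ is injective on $\overline L$-points, and its image is the set of $\LL$ for which
$V_\LL$ has reduction $\rb$.

Proposition \ref{cover} now gives (i) and the principality in (iii). Freeness follows,
because a projective module of constant rank over a finite product of principal ideal
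domains is free.

Finally, fix $\LL_0\in\PP(L)$. Only the reduction of $V_{\LL_0}$ can be exceptional. Let
$\LL_1$ be a pole of the function $h$ attached to this reduction. Then $V_{\LL_0}$ and
$V_{\LL_1}$ have different reductions. So there is no exception over any field over which
$\LL_1$ is rational.
\end{proof}

\section{A Kisin ring which is not principal}\label{example}

This section shows that the exception in Theorem \ref{main}(iii) cannot be removed. It
plays no part in the proof of that theorem. We take $p=2$, $k_L=\mathbf F_2$ and
$\rb=1\oplus1$.

\begin{lemm}\label{unipotent}
Suppose $R\neq0$, and let $g_0,g_1\in\G$ be two lifts of Frobenius. There is a constant
$\theta<1$ such that $|\Theta(g_1)-\Theta(g_0)|\leq\theta$ on $U$. Moreover, one may take
$s=\Theta(g_0)$ in \S\ref{period}, so that $|h|=|\Theta(g_0)|$ on $U$.
\end{lemm}

\begin{proof}
For $r=0,1$, let $I_r$ be the compact induction of $\Sym^r\mathbf F_2^2$, and let $T_2$ be
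its Hecke operator. Since $\Lambda$ is finitely generated, each quotient $\tau\in\Tors$ of
$\Lambda/\varpi$ has a filtration, of length independent of $\tau$, whose graded pieces are
quotients of modules $I_r/(T_2-1)^n$. By \cite{BL}, such a module maps to the parabolic
induction of an unramified character with values in $\mathbf F_2[T_2]/(T_2-1)^n$, with
kernel of length bounded independently of $n$. The functor $\VV$ takes this induction to an
unramified character (see \cite[\S2.2]{CDN} for these computations). The constituents of
$\VV(\tau)$ are trivial. So there is an $N$, independent of $\tau$, such that $\VV(\tau)$
has a filtration of length $N$ with unramified graded pieces.

Let $\mathfrak j\subset A^+$ be generated by $\varpi$ and by the differences
$\Theta(g)-\Theta(g')$ with $g^{-1}g'$ in the inertia group. Since $\Theta(g)$ acts as
$g+g^{-1}$ modulo $\varpi$, the ideal $\mathfrak j$ kills these graded pieces. Hence
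$\mathfrak j^N\rho^+\subset\varpi\rho^+$. This gives the first assertion, with
$\theta=|\varpi|^{1/N}$.

The traces $\Theta(g_0^n)$ are polynomials in $\Theta(g_0)$, so $A^+/\mathfrak j$ is
topologically generated by $\Theta(g_0)$. As $\Tr\rb=0$, the maximal ideal of $A^+$ is
$(\mathfrak j,\Theta(g_0))$. So $\rho^+$ is finite over $\OO_L[[\Theta(g_0)]]$, and
therefore so is $R^+$.
\end{proof}

\begin{prop}
There exist $L$ and $M$, with $M$ absolutely irreducible even on inertia, such that for
$(a,b)=(0,1)$ and $\rb=1\oplus1$ the ring $R$ has a nonprincipal maximal ideal.
\end{prop}

\begin{proof}
Let $E=\Q_2(\sqrt2)$, and let $\chi_{\rm LT}$ be a Lubin--Tate character of its Galois
group $\G_E$. Let $\chi$ be a character of $\G_E$ of $2$-power order which differs from its
conjugate on inertia. Then $V_0=\mathrm{Ind}_{\G_E}^\G(\chi\chi_{\rm LT})$ is defined over
some $L_0=\Q_2(\mu_{2^m})$ and has reduction $1\oplus1$. It is of type $(M_0,0,1)$, with
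$M_0$ absolutely irreducible on inertia. Let $\theta$ be the constant $|\varpi|^{1/N}$
given by the proof of Lemma \ref{unipotent} for $(L_0,M_0)$.

Choose $n\geq m$ so large that a root of unity $\zeta$ of order $2^{n+1}$ satisfies
$|\zeta-1|>\theta$. Put $L=\Q_2(\zeta^2)$, so that $|\zeta-1|=|\varpi|^{1/2}$ for a
uniformizer $\varpi$ of $L$. Let $\eta$ be a character of order $2^{n+1}$ of the Galois
group of the cyclotomic $\Z_2$-extension of $\Q_2$. The first layer of that extension is
$E$, so $\eta|_{\G_E}$ has values in $L$, and $V_0\otimes\eta$ is defined over $L$. Let
$M=D_{\rm pst}(V_0\otimes\eta)$. From now on $R$, $U$ and $\Theta$ refer to $(L,M)$, and
$x_0\in U(L)$ is the point of $V_0\otimes\eta$.

Choose lifts $g_0,g_1$ of Frobenius with $\eta(g_0)=1$ and $\eta(g_1)=\zeta$. Over
$\overline L$, the fibres of $\rho$ are twists by $\eta$ of representations of type
$(M_0,0,1)$ with reduction $1\oplus1$. Applying Lemma \ref{unipotent} to $M_0$ and to $M$
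gives
\[
|\Theta(g_1)-\zeta\,\Theta(g_0)|\leq\theta\qquad\text{and}\qquad|h|=|\Theta(g_0)|
\qquad\text{on }U.
\]
Fix $c\in|\overline L^*|$ with $\theta/|\zeta-1|<c<1$. At a point with $c\leq|h|<1$, the
value of $\Theta(g_1)/\Theta(g_0)-1$ has absolute value $|\zeta-1|=|\varpi|^{1/2}$. So every
such point has even degree over $L$.

The points with $|h|\geq1$ also have even degree. Suppose that $x_1$ were one of odd
degree. Choose a coordinate $Z$ over $L(x_1)$ with $Z(x_0)=0$ and $Z(x_1)=\infty$. The Gauss
norm $|h|_r$ is continuous in $r$, and its limits at $0$ and $\infty$ are $|h(x_0)|<c$ and
$|h(x_1)|\geq1$. So $c<|h|_r<1$ on an interval. For all but finitely many $r$, we have
$|h|=|h|_r$ on the circle $|Z|=r$. The absolute values of elements of odd degree over
$L(x_1)$ are dense in $\mathbf R_{>0}$. This gives a point of odd degree with $c<|h|<1$, a
contradiction.

Thus the affinoid $\Omega=\{|h|\leq c\}$ contains every point of $\PP_L$ of odd degree.
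Suppose that $f\in R$ generates the maximal ideal of $x_0$. The rational functions over $L$
which are regular on $\Omega$ and vanish at $x_0$ are dense in the ideal $f\OO(\Omega)$, and
the generators of this ideal form an open subset of it. So some rational function over $L$
has divisor $[x_0]$ on $\Omega$. The rest of its divisor has even degree. The total degree
is then odd, whereas it must be $0$.
\end{proof}

\begin{thebibliography}{CDN}
\small
\bibitem[BL]{BL} L.~Barthel, R.~Livn\'e, \emph{Irreducible modular representations of
$\GL_2$ of a local field}, Duke Math. J. 75 (1994), 261--292.

\bibitem[Bel]{Bel} R.~Bellovin, \emph{$p$-adic Hodge theory in rigid analytic families},
Algebra Number Theory 9 (2015), 371--433; arXiv:1306.5685.

\bibitem[BC]{BC} L.~Berger, P.~Colmez, \emph{Familles de repr\'esentations de de Rham et
monodromie $p$-adique}, Ast\'erisque 319 (2008), 303--337.

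\bibitem[BK]{BK} S.~Bloch, K.~Kato, \emph{$L$-functions and Tamagawa numbers of motives},
The Grothendieck Festschrift I, Birkh\"auser, 1990, 333--400.

\bibitem[Co08]{Co08} P.~Colmez, \emph{Repr\'esentations triangulines de dimension $2$},
Ast\'erisque 319 (2008), 213--258.

\bibitem[Co10]{Co10} P.~Colmez, \emph{Repr\'esentations de $\GL_2(\Q_p)$ et
$(\varphi,\Gamma)$-modules}, Ast\'erisque 330 (2010), 281--509.

\bibitem[CD]{CD} P.~Colmez, G.~Dospinescu, \emph{Compl\'et\'es universels de
repr\'esentations de $\GL_2(\Q_p)$}, Algebra Number Theory 8 (2014), 1447--1519.

\bibitem[CDN]{CDN} P.~Colmez, G.~Dospinescu, W.~Nizio\l, \emph{Correspondance de Langlands
locale $p$-adique et anneaux de Kisin}, Acta Arith. 208 (2023), 101--126; arXiv:2204.11217.

\bibitem[CDP]{CDP} P.~Colmez, G.~Dospinescu, V.~Pa\v{s}k\=unas, \emph{The $p$-adic local
Langlands correspondence for $\GL_2(\Q_p)$}, Camb. J. Math. 2 (2014), 1--47.

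\bibitem[CF]{CF} P.~Colmez, J.-M.~Fontaine, \emph{Construction des repr\'esentations
$p$-adiques semi-stables}, Invent. Math. 140 (2000), 1--43.

\bibitem[Do12]{Do12} G.~Dospinescu, \emph{Actions infinit\'esimales dans la correspondance
de Langlands locale $p$-adique}, Math. Ann. 354 (2012), 627--657.

\bibitem[Do15]{Do15} G.~Dospinescu, \emph{Extensions de repr\'esentations de de Rham et
vecteurs localement alg\'ebriques}, Compos. Math. 151 (2015), 1462--1498; arXiv:1302.4567.

\bibitem[Em]{Em} M.~Emerton, \emph{Local-global compatibility in the $p$-adic Langlands
programme for $\GL_{2/\Q}$}, preprint, 2011.

\bibitem[Ki08]{Ki08} M.~Kisin, \emph{Potentially semi-stable deformation rings},
J. Amer. Math. Soc. 21 (2008), 513--546.

\bibitem[Ki09]{Ki09} M.~Kisin, \emph{The Fontaine--Mazur conjecture for $\GL_2$},
J. Amer. Math. Soc. 22 (2009), 641--690.

\bibitem[La]{La} M.~Lazard, \emph{Les z\'eros des fonctions analytiques d'une variable sur
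un corps valu\'e complet}, Publ. Math. IH\'ES 14 (1962), 47--75.

\bibitem[Pa13]{Pa13} V.~Pa\v{s}k\=unas, \emph{The image of Colmez's Montreal functor},
Publ. Math. IH\'ES 118 (2013), 1--191.

\bibitem[Pa15]{Pa15} V.~Pa\v{s}k\=unas, \emph{On the Breuil--M\'ezard conjecture},
Duke Math. J. 164 (2015), 297--359.

\bibitem[PT]{PT} V.~Pa\v{s}k\=unas, S.-N.~Tung, \emph{Finiteness properties of the category
of mod $p$ representations of $\GL_2(\Q_p)$}, Forum Math. Sigma 9 (2021), e80;
arXiv:2104.08948.

\bibitem[Roz]{Roz} S.~Rozensztajn, \emph{On the locus of $2$-dimensional crystalline
representations with a given reduction modulo $p$}, Algebra Number Theory 14 (2020),
643--700; arXiv:1705.01060.

\bibitem[Sch]{Sch} P.~Schneider, \emph{Nonarchimedean functional analysis}, Springer, 2002.
\end{thebibliography}

\end{document}
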